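\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uh}{{\upharpoonright}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cp}{cap}

\begin{document}

\title[Extracting packing dimension one]{Extracting effective packing dimension one from sequences of positive Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a sequence of positive effective Hausdorff dimension must compute a sequence of effective packing dimension one. The answer is shown to be negative, and the counterexamples form a set of classical Hausdorff dimension one. Their possible effective dimensions are also determined. For $0<\alpha\le 1$, every sequence of effective Hausdorff dimension $\alpha$ computes a sequence of effective packing dimension one if and only if $\alpha$ is the limit superior of a computable sequence of rationals.
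\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the extent to which an algorithm can concentrate the information in an infinite binary sequence. There are two standard measures of concentration. The effective Hausdorff dimension $\dim X$ is the lower limit of the Kolmogorov complexity per bit of the prefixes of $X$, and the effective packing dimension $\Dim X$ is the upper limit.

For a simple example, toss a fair coin repeatedly and write a $0$ after each outcome. Both dimensions of the resulting sequence are $1/2$. An algorithm that deletes the added zeros raises both to $1$. One would like to know whether redundancy can still be removed when it is better hidden.

For Hausdorff dimension it cannot. Miller \cite{Miller} built a sequence of effective Hausdorff dimension $1/2$ which computes none of larger effective Hausdorff dimension. Packing dimension behaves differently. Fortnow, Hitchcock, Pavan, Vinodchandran and Wang \cite{FHPVW} showed that if $\Dim X>0$, then for every $\eps>0$ there is $Y\le_T X$ with $\Dim Y\ge 1-\eps$. See also Doty \cite{Doty} and Bienvenu, Doty and Stephan \cite{BDS}. The reduction depends on $\eps$, and we call $X$ \emph{condensable} if one can take $\eps=0$. Conidis \cite{Conidis} constructed an incondensable $X$ with $\Dim X>0$, and Downey and Stephenson \cite{DS} found one below every array noncomputable c.e.\ degree.

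These results leave open whether every $X$ with $\dim X>0$ is condensable. This hypothesis supplies information at every large length, while the conclusion asks for success only at infinitely many lengths. Two independent sequences of this kind are enough, by a theorem of Zimand \cite{Zimand}. Avoiding Hausdorff dimension one, as in \cite{Miller} and the recent preprint \cite{Coding}, requires each output to be compressible at infinitely many lengths. To avoid packing dimension one, each output must be compressible at all large lengths.

We settle the question negatively. There are incondensable sequences with $\dim X$ arbitrarily close to $1$, and indeed the incondensable sequences have classical Hausdorff dimension $1$ (Corollary~\ref{cor:large}). We then find exactly which dimensions occur. For $0<\alpha\le1$, every $X$ with $\dim X=\alpha$ is condensable if and only if $\alpha$ is the limit superior of a computable sequence of rationals (Theorem~\ref{thm:main}). Thus every sequence of dimension $1/2$, including Miller's, is condensable, but counterexamples exist at all except countably many dimensions.

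There is a simple reason for this dependence on $\alpha$. An algorithm can condense $X$ by printing nearly shortest programs for prefixes of $X$, provided it knows when to stop looking for shorter ones. An approximation to $\alpha$ tells it when to stop. Our theorem shows that no other method works for all sequences of dimension $\alpha$ when such an approximation is missing.

The paper is organized in the following way. Section~\ref{sec:background} fixes notation. In Section~\ref{sec:bets} we prove the finite lemma behind both constructions. It provides a bet on $2n$ bits of the output of a reduction which is fair given any $n$ initial bits of the input, and which pays off on only a small set of outputs.

In Section~\ref{sec:large} we compound these bets to obtain incondensable sequences of large dimension. In Section~\ref{sec:exact} we prescribe the dimension exactly and prove the characterization. These two sections can be read independently. Appendix~\ref{appendix} contains a standard fact about flows on trees.

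Both constructions are forcing arguments. Protecting dimension by avoiding an open set of small weight is an idea of Miller \cite{Miller}. The alternative between forcing divergence and finding a large set of convergent computations is familiar from bushy tree forcing, as used by Greenberg and Miller \cite{GM}. We prove the versions that we need, so only basic computability and measure theory are assumed.

\section{Background}\label{sec:background}

In this section we collect our conventions. For computability and prefix-free complexity $K$, see Downey and Hirschfeldt \cite{DH}.

Strings are finite and binary, and $\sigma\preceq\tau$ means that $\sigma$ is a prefix of $\tau$. A \emph{tree} is a set of strings closed under prefixes. We write $[\sigma]$ for the set of $X\in2^\N$ extending $\sigma$, and $[V]=\bigcup_{\sigma\in V}[\sigma]$. Measures are finite Borel measures on $2^\N$. We abbreviate $\nu([\sigma])$ to $\nu(\sigma)$ and write $|\nu|$ for the total mass. Two measures \emph{agree up to length $n$} if they agree on all strings of length at most $n$. The support $\supp\nu$ consists of the sequences all of whose prefixes have positive measure.

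We take the complexity characterizations of the effective dimensions as definitions.

\begin{df}[\cite{Lutz,Mayordomo,AHLM}]
For $X\in2^\N$, let
\[
\dim X=\liminf_n\frac{K(X\uh n)}{n},\qquad \Dim X=\limsup_n\frac{K(X\uh n)}{n}.
\]
\end{df}

Of classical Hausdorff dimension we use only that a set of dimension less than $s$ is contained in some $[V]$ with $\sum_{\sigma\in V}2^{-s|\sigma|}<1$.

A \emph{Turing functional} is a computable, $\preceq$-monotone map $\rho\mapsto\Phi^\rho$ on strings. It is \emph{total at $X$} if $\Phi^X=\bigcup_n\Phi^{X\uh n}$ is infinite.

\begin{df}
A sequence $X$ is \emph{condensable} if $\Dim Y=1$ for some $Y\le_T X$, and \emph{incondensable} otherwise. A set $P\subseteq2^\N$ \emph{defeats} $\Phi$ if $\Dim\Phi^X<1$ for every $X\in P$ at which $\Phi$ is total.
\end{df}

\section{Fair bets on outputs}\label{sec:bets}

In this section we prove two lemmas common to both constructions. The first uses the usual vertex argument of linear programming, as in the rounding method of Beck and Fiala \cite{BF}.

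\begin{lem}\label{lem:bet}
Let $n\in\N$ and let $p\in[2^{-n},1]$ be rational. From $p$ and a list of at most $2^n$ functions $v\colon\{0,1\}^{2n}\to\Q$, one can compute $g\colon\{0,1\}^{2n}\to\Q\cap[0,1/p]$ such that
\begin{enumerate}
\item $\sum_y g(y)v(y)=\sum_y v(y)$ for each $v$ in the list, and
\item $g$ is nonzero at no more than $3p\,2^{2n}$ strings.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the functions $g\colon\{0,1\}^{2n}\to[0,1/p]$ satisfying (1) and $\sum_y g(y)=2^{2n}$. They form a rational polytope, which contains the constant function $1$. Compute a vertex $g$.

At most $2^n+1$ values of $g$ lie strictly between $0$ and $1/p$. Otherwise the homogeneous equations would have a nonzero solution supported on those coordinates, and we could move $g$ along it in both directions. At most $p\,2^{2n}$ values equal $1/p$. Since $2^n\le p\,2^{2n}$, this gives (2).
\end{proof}

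\begin{rem}
Suppose that $\Phi$ is total and that, for each $\sigma$ of length $n$, the list contains the function $y\mapsto\nu\{X\in[\sigma]:\Phi^X\uh 2n=y\}$. Then (1) says that the payoff $g(\Phi^X\uh 2n)$ has conditional expectation $1$ given $X\uh n$. Multiplying $\nu$ by this payoff eliminates most outputs and leaves the distribution of the first $n$ input bits unchanged. It does not matter how many input bits $\Phi$ reads.
\end{rem}

We will place one such bet each time the length doubles. This is often enough to control packing dimension.

\begin{lem}\label{lem:compress}
Let $N\ge1$, let $n_j=2^jN$, and let $0<\eps\le1$. Suppose the sets $D_j\subseteq\{0,1\}^{n_{j+1}}$ are uniformly c.e.\ and $\#D_j\le3\cdot2^{(2-\eps)n_j}$. If $Y\uh n_{j+1}\in D_j$ for all $j$, then $\Dim Y\le1-\eps/4$.
\end{lem}

\begin{proof}
Let $n_{j+1}\le n<n_{j+2}$. Describe $Y\uh n$ by $n$, the position of $Y\uh n_{j+1}$ in the enumeration of $D_j$, and the remaining $n-n_{j+1}$ bits. This takes at most $n-\eps n_j+O(\log n)$ bits, and $n_j>n/4$.
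\end{proof}

\section{Incondensable sequences of large dimension}\label{sec:large}

In this section we find an incondensable sequence outside any given set of Hausdorff dimension less than $1$. That set need not have an effective description, so we work with measures which can be computed only on part of the binary tree.

\begin{df}\label{df:ample}
A set $V$ of strings is \emph{$\mu$-thin} if $\sum_{\xi\in V}q^{|\xi|}\mu(\xi)<\infty$ for some $q>1$. A closed set $P\subseteq2^\N$ is \emph{ample} if there are a probability measure $\mu$, a c.e.\ tree $T$, and a $\mu$-thin set $V$ such that
\begin{enumerate}
\item $P=2^\N\setminus[V]$ and $\mu(P)>0$,
\item every prefix of a member of $P$ belongs to $T$, and
\item the restriction of $\mu$ to $T$ is a partial computable function into the positive rationals.
\end{enumerate}
No effectiveness is required of $V$.
\end{df}

\begin{pro}\label{pro:ample}
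For every ample set $P$ and Turing functional $\Phi$, some ample set $P'\subseteq P$ defeats $\Phi$.
\end{pro}

We set up some notation and then prove the proposition in two cases, Lemmas~\ref{lem:div} and~\ref{lem:conv}. Fix $\Phi$, and fix $\mu$, $T$ and $V$ witnessing that $P$ is ample. Choose rationals $q>1$ and $\theta$ with
\[
\sum_{\xi\in V}q^{3|\xi|}\mu(\xi)<\infty,\qquad \mu([V])<\theta<1,
\]
and let $L=1/(1-\theta)$.

Call $\tau$ \emph{spoiled} if $\mu([V]\cap[\tau])\ge\theta\mu(\tau)$. An unspoiled string has an extension in $P$, so it belongs to $T$. Let $W$ be the antichain of minimal spoiled strings. Members of $V$ are spoiled, so $[V]\subseteq[W]$. No proper prefix of a string $\tau\in W$ lies in $V$, and hence $\theta\mu(\tau)\le\sum_{\xi\in V,\,\xi\succeq\tau}\mu(\xi)$. It follows that
\begin{equation}\label{eq:W}
M:=\sum_{\tau\in W}q^{3|\tau|}\mu(\tau)<\infty.
\end{equation}
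Also $\mu([W])\le\mu([V])/\theta<1$.

For $\rho\in T$, let $\mu_\rho$ be $\mu$ conditioned on $[\rho]$. A \emph{mixture} is a measure $\sum_{\rho\in A}m(\rho)\mu_\rho$, presented by a finite antichain $A\subseteq T$, its \emph{base}, and positive rational weights $m(\rho)$.

\begin{df}
An \emph{$n$-route} from $\tau\in T$ is a mixture $\pi$ of mass $1$ such that every string $\rho$ in its base satisfies $\rho\succeq\tau$, $|\rho|\ge n$ and $|\Phi^\rho|\ge n$, and such that
\begin{equation}\label{eq:route}
\pi(\xi)\le L\,q^{|\xi|-|\tau|}\mu_\tau(\xi)\qquad\text{for all }\xi\succeq\tau.
\end{equation}
\end{df}

Above a base string, $\pi$ is a constant multiple of $\mu$. So it is enough to check \eqref{eq:route} on the finitely many prefixes of base strings, all of which lie in $T$. In particular, the $n$-routes from $\tau$ can be enumerated uniformly in $n$ and $\tau$.

\subsection{The divergent case}

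\begin{lem}\label{lem:div}
Suppose that for some $n$, some unspoiled $\tau$ has no $n$-route. Then $\Phi$ is total at no point of some ample set $P'\subseteq P$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:flow} with $v=1-\theta$, $c(\xi)=q^{|\xi|-|\tau|}\mu_\tau(\xi)$, and
\[
U=\{\rho\in T:\rho\succeq\tau,\ |\rho|\ge n,\ |\Phi^\rho|\ge n\}.
\]
Its first alternative would give an $n$-route after normalization. Hence some set $V_1$ of extensions of $\tau$ contains a prefix of each member of $U$ and has $\sum_{\xi\in V_1}c(\xi)\le1-\theta$.

Let $V'$ consist of $V$, $V_1$, and the strings of length $|\tau|$ other than $\tau$. This set is $\mu$-thin, and $\mu_\tau([V'])<\theta+(1-\theta)=1$. So $P'=2^\N\setminus[V']$ is ample, with the same $\mu$ and $T$. Each $X\in P'$ extends $\tau$, has all its prefixes in $T$, and has none in $U$. Thus $\Phi$ is not total at $X$.
\end{proof}

\subsection{The convergent case}

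Here we would like to follow routes until $\Phi$ converges and then apply Lemma~\ref{lem:bet}. The obstacle is that a search for a route may never end, and we cannot tell which searches to abandon. We therefore use a common device from Kolmogorov complexity, and handle the successful searches in batches. The batches are large enough that there are few of them, and small enough that what is left over is thin.

\begin{lem}\label{lem:conv}
Suppose that every unspoiled string has an $n$-route for every $n$. Then some ample set $P'\subseteq P$ defeats $\Phi$.
\end{lem}

\begin{proof}
Choose an integer $r\ge2$ such that $\eps=1/r$ satisfies $2^{6\eps}\le q$. Let $N$ be a multiple of $r$ with $2L\le2^{\eps N}$. A further lower bound on $N$ is imposed below. Put
\[
n_j=2^jN,\qquad \delta_j=2^{-\eps n_j},\qquad C_0=1,\qquad C_{j+1}=2L\delta_j^{-2}C_j.
\]
Then
\begin{equation}\label{eq:C}
C_j\le C_{j+1}\le2^{3\eps(n_0+\dots+n_j)}\le2^{6\eps n_j}\le q^{n_j}.
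\end{equation}

\medskip\noindent\emph{Construction.}
We enumerate \emph{active} strings of the lengths $n_j$. When $\sigma$ of length $n_j$ becomes active, it receives a mixture $\nu_\sigma$, based on extensions of $\sigma$, with
\begin{equation}\label{eq:inv}
\nu_\sigma(\xi)\le C_j\,q^{|\xi|}\mu(\xi)\qquad\text{for all }\xi\succeq\sigma.
\end{equation}
We call $|\nu_\sigma|$ the mass of $\sigma$. Each $\sigma\in T$ of length $N$ is active, with $\nu_\sigma=\mu(\sigma)\mu_\sigma$. The following actions are dovetailed over all $j$ and all active $\sigma$ of length $n_j$.

(a) Write $\nu_\sigma=\sum_{\tau\in A}m(\tau)\mu_\tau$. Search for a set $B\subseteq A$ of total weight $m(B)\ge|\nu_\sigma|/2$, together with an $n_{j+1}$-route $\pi_\tau$ from each $\tau\in B$. If the search succeeds, declare $\sigma$ \emph{ready} and let
\[
\nu'_\sigma=\frac{|\nu_\sigma|}{m(B)}\sum_{\tau\in B}m(\tau)\pi_\tau.
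\]
This mixture has the same mass as $\nu_\sigma$. If $\xi$ extends some $\tau\in B$, then \eqref{eq:inv} at $\tau$ and \eqref{eq:route} give
\[
\nu'_\sigma(\xi)\le2\cdot C_jq^{|\tau|}\mu(\tau)\cdot Lq^{|\xi|-|\tau|}\mu_\tau(\xi)=2LC_jq^{|\xi|}\mu(\xi).
\]
For any other $\xi\succeq\sigma$ we have $\nu'_\sigma(\xi)\le2\nu_\sigma(\xi)$, so the same bound holds.

(b) Whenever the ready strings of length $n_j$ that have not yet been served have total mass at least $\delta_j$, \emph{serve} them as one batch, as follows. For $\sigma$ in the batch and $y\in\{0,1\}^{n_{j+1}}$, let $v_\sigma(y)$ be the total weight of the base strings $\rho$ of $\nu'_\sigma$ with $y\preceq\Phi^\rho$. Obtain $g$ from Lemma~\ref{lem:bet}, applied to these functions with $n=n_j$ and $p=\delta_j^2$. Enumerate into $D_j$ all $y$ with $g(y)>0$. Form $\nu''_\sigma$ from $\nu'_\sigma$ by multiplying the weight of each base string $\rho$ by $g(\Phi^\rho\uh n_{j+1})$ and dropping zero weights. Then $|\nu''_\sigma|=|\nu_\sigma|$, and
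\begin{equation}\label{eq:served}
\nu''_\sigma(\xi)\le C_{j+1}q^{|\xi|}\mu(\xi)\qquad\text{for all }\xi\succeq\sigma.
\end{equation}

(c) Once $\sigma$ is served, activate each $\sigma'\succeq\sigma$ of length $n_{j+1}$ with $\nu''_\sigma(\sigma')>0$. Let $\nu_{\sigma'}$ be the restriction of $\nu''_\sigma$ to $[\sigma']$. This is a mixture, since all base strings of $\nu''_\sigma$ have length at least $n_{j+1}$. It satisfies \eqref{eq:inv} by \eqref{eq:served}.

By induction, the active strings of length $n_j$ have total mass at most $1$. So there are at most $1/\delta_j$ batches at that length, and
\begin{equation}\label{eq:D}
\#D_j\le\delta_j^{-1}\cdot3\delta_j^2\,2^{2n_j}=3\cdot2^{(2-\eps)n_j}.
\end{equation}

\medskip\noindent\emph{The new measure and tree.}
Let $\mu'$ agree with $\mu$ up to length $N$. If $\sigma$ of length $n_j$ is served, put $\mu'(\xi)=\nu''_\sigma(\xi)$ for all $\xi\succ\sigma$ of length at most $n_{j+1}$. Give every other string half the measure of its parent. This defines a probability measure with $\mu'(\sigma)=|\nu_\sigma|$ for every active $\sigma$.

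Let $T'$ be the c.e.\ tree of prefixes of active strings. Then $\mu'$ and $T'$ satisfy Definition~\ref{df:ample}(3). By \eqref{eq:C} and \eqref{eq:served},
\begin{equation}\label{eq:density}
\mu'(\xi)\le q^{2|\xi|}\mu(\xi)\qquad\text{for all }\xi\in T'.
\end{equation}

\medskip\noindent\emph{The new thin set.}
Let $V'$ be the union of
\begin{itemize}
\item the set $W'=\{\xi\in W:|\xi|\le N\text{ or }\xi\in T'\}$,
\item the sets $E_j$ of active strings of length $n_j$ which have no prefix in $W$ and are never served, and
\item the set of strings of $\mu'$-measure zero.
\end{itemize}
By \eqref{eq:W} and \eqref{eq:density}, we have $\sum_{\xi\in W'}q^{|\xi|}\mu'(\xi)\le M$ and
$\mu'([W'])\le\mu([W])+Mq^{-N}$.

The members of $E_j$ that become ready have total mass less than $\delta_j$, or they would be served. Suppose $\sigma\in E_j$ never becomes ready. By the hypothesis of the lemma, more than half the weight of $\nu_\sigma$ is on spoiled base strings. Each of these has a prefix in $W$, and that prefix properly extends $\sigma$. By \eqref{eq:C} and \eqref{eq:inv},
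\[
|\nu_\sigma|\le2\sum_{\xi\in W,\ \xi\succ\sigma}\nu_\sigma(\xi)\le2\sum_{\xi\in W,\ \xi\succ\sigma}q^{2|\xi|}\mu(\xi).
\]
Summing over $\sigma$ gives
\[
\mu'([E_j])\le\delta_j+2Mq^{-n_j}\le(1+2M)2^{-\eps n_j}.
\]
Consequently $\sum_{\xi\in V'}2^{\eps|\xi|/2}\mu'(\xi)<\infty$, so $V'$ is $\mu'$-thin. Moreover,
\[
\mu'([V'])\le\mu([W])+Mq^{-N}+(1+2M)\sum_j2^{-\eps2^jN}.
\]
None of $W$, $M$, $q$, $\eps$ depends on $N$. We take $N$ large enough that the right side is less than $1$, and let $P'=2^\N\setminus[V']$.

\medskip\noindent\emph{Verification.}
Let $X\in P'$. Then $X\uh N$ has no prefix in $W$, so it is unspoiled and hence active. Suppose $X\uh n_j$ is active. Its prefixes lie in $T'$ and not in $W'$, so none lies in $W$. As $X\uh n_j\notin E_j$, it is served. As $\mu'(X\uh n_{j+1})>0$, the string $X\uh n_{j+1}$ is active. Thus all prefixes of $X$ lie in $T'\setminus W$. It follows that $P'$ is ample and $P'\subseteq P$.

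Fix $j$. For $l>j$, every base string of $\nu_{X\uh n_l}$ extends both $X\uh n_l$ and one of the finitely many base strings of $\nu''_{X\uh n_j}$. Taking $l$ large, we see that one of the latter is a prefix of $X$. Hence $\Phi^X\uh n_{j+1}$ is defined and belongs to $D_j$. By \eqref{eq:D} and Lemma~\ref{lem:compress}, $\Dim\Phi^X<1$.
\end{proof}

This completes the proof of Proposition~\ref{pro:ample}.

\subsection{The size of the set of incondensable sequences}

\begin{thm}\label{thm:large}
Let $0<s<1$, and let $V$ be any set of strings with $\sum_{\xi\in V}2^{-s|\xi|}<1$. Then there is an incondensable sequence outside $[V]$.
\end{thm}

\begin{proof}
The set $P_0=2^\N\setminus[V]$ is ample, as witnessed by the fair coin measure and the full tree. List the Turing functionals as $\Phi_0,\Phi_1,\dots$. By Proposition~\ref{pro:ample}, choose ample sets $P_{e+1}\subseteq P_e$ such that $P_{e+1}$ defeats $\Phi_e$. By compactness $\bigcap_eP_e$ is nonempty, and its members are incondensable.
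\end{proof}

\begin{cor}\label{cor:large}
For every $s<1$ there is an incondensable $X$ with $\dim X\ge s$. The set of incondensable sequences of positive effective Hausdorff dimension has classical Hausdorff dimension $1$.
\end{cor}

\begin{proof}
Let $0<s<1$ and $V_N=\{\xi:|\xi|\ge N,\ K(\xi)<s|\xi|\}$. By Kraft's inequality, $\sum_{\xi\in V_N}2^{-s|\xi|}\to0$ as $N\to\infty$. Given any $V$ with $\sum_{\xi\in V}2^{-s|\xi|}<1$, apply Theorem~\ref{thm:large} to $V\cup V_N$ for a large $N$. We obtain an incondensable $X\notin[V]$ with $\dim X\ge s$. Both statements follow.
\end{proof}

\section{Incondensable sequences of prescribed dimension}\label{sec:exact}

In this section we determine the effective Hausdorff dimensions of incondensable sequences. We now use computable measures and effectively open sets. This lets us bound the arithmetical complexity of the largest dimension at which a functional can be made total. Until Subsection~\ref{sub:char}, fix a real $\alpha\in(0,1)$.

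\subsection{Capacity}

For a measure $\nu$ and $s>0$, let
\[
\|\nu\|_s=\sup_\sigma2^{s|\sigma|}\nu(\sigma).
\]
If $a<c$ and $\nu'$ agrees with $\nu$ up to length $N$, then
\begin{equation}\label{eq:tail}
\|\nu'\|_a\le\max\bigl\{\|\nu\|_a,\ 2^{-(c-a)N}\|\nu'\|_c\bigr\}.
\end{equation}
Note also that $\|\nu\|_s\ge1$ for every probability measure $\nu$.

\begin{df}
Let $b$ be a positive rational. A \emph{$b$-source} is a probability measure $\mu$ such that $\|\mu\|_b<\infty$ and $\sigma\mapsto\mu(\sigma)$ is a computable function into $\Q$.

A \emph{reweighting} of $\mu$ is a measure $f\mu$, presented by a function $f\colon2^\N\to\Q_{\ge0}$ which depends on finitely many bits. It is \emph{carried by} $U$ if $f$ vanishes outside $U$. For $U$ open and $s\in(0,b)$ rational, let
\[
\cp^\mu_s(U)=\sup\{|\nu|:\nu\text{ is a reweighting of }\mu\text{ carried by }U,\ \|\nu\|_s<1\}.
\]
Say that $U$ is \emph{$s$-full} for $\mu$ if $\cp^\mu_s(U\cap[\sigma])=\cp^\mu_s([\sigma])$ for all $\sigma$.
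\end{df}

We omit the superscript $\mu$ when it is clear.

\begin{lem}\label{lem:cap}
Let $\mu$ be a $b$-source and let $s\in(0,b)$ be rational.
\begin{enumerate}
\item $\nu(U)\le\|\nu\|_s\cp_s(U)$ for every reweighting $\nu$ of $\mu$ and every open $U$.
\item $\cp_s$ is monotone and countably subadditive, and $\cp_s([\sigma])\le2^{-s|\sigma|}$.
\item For effectively open $U$, the real $\cp_s(U)$ is lower semicomputable, and the statement that $U$ is $s$-full is $\Pi^0_2$, uniformly in $s$ and an index for $U$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Restrict $\nu$ to a clopen subset of $U$ and divide by a rational greater than $\|\nu\|_s$. The result is admissible in the definition of $\cp_s(U)$. Now take limits.

(2): Subadditivity follows from (1), and the other claims from the definition.

(3): For $\nu=f\mu$ we have $2^{s|\sigma|}\nu(\sigma)\le(\max f)\|\mu\|_b2^{-(b-s)|\sigma|}$. So $\|\nu\|_s$ is computable from $f$ and $s$. Being carried by $U$ is a c.e.\ property by compactness. This gives lower semicomputability. Finally, $U$ is $s$-full exactly when, for all $\sigma$ and all rational $x$, the inequality $\cp_s([\sigma])>x$ implies $\cp_s(U\cap[\sigma])>x$.
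\end{proof}

Mass can be moved into a full set at almost no cost in norm.

\begin{lem}\label{lem:push}
Let $U$ be $s$-full for $\mu$, let $\nu$ be a reweighting of $\mu$, and let $C>\|\nu\|_s$. For each $N$ there is a reweighting $\nu'$ of $\mu$, carried by $U$, which agrees with $\nu$ up to length $N$ and has $\|\nu'\|_s<C$.
\end{lem}

\begin{proof}
Let $|\sigma|=N$ and $\nu(\sigma)>0$. By Lemma~\ref{lem:cap}(1) and fullness, $\nu(\sigma)<C\cp_s(U\cap[\sigma])$. So some reweighting $\nu_\sigma$ carried by $U\cap[\sigma]$ has $\|\nu_\sigma\|_s<1$ and $|\nu_\sigma|>\nu(\sigma)/C$. Take $\nu'=\sum_\sigma(\nu(\sigma)/|\nu_\sigma|)\,\nu_\sigma$, summing over these $\sigma$.
\end{proof}

\begin{df}
A \emph{condition} is a tuple $(\mu,a,b,V)$, where $a$ and $b$ are rationals with $0<a<\alpha<b$, the measure $\mu$ is a $b$-source, and $V\subseteq2^\N$ is an effectively open set with
\begin{equation}\label{eq:cond}
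\|\mu\|_a\cp^\mu_a(V)<1.
\end{equation}
Its \emph{class} is $\supp\mu\setminus V$. One condition \emph{extends} another if its class is contained in that of the other.
\end{df}

By Lemma~\ref{lem:cap}(1), $\mu(V)<1$. So the class of a condition is a nonempty $\Pi^0_1$ set. The next two lemmas give two ways to extend a condition.

\begin{lem}\label{lem:avoid}
Let $(\mu,a,b,V)$ be a condition and let $s\in(0,\alpha)$ be rational. If an effectively open set $U\supseteq V$ is not $s$-full for $\mu$, then the condition has an extension of the form $(\mu',s,b,U)$.
\end{lem}

\begin{proof}
There are $\sigma$ and a reweighting $\nu$ carried by $[\sigma]$ with $\|\nu\|_s<1$ and $|\nu|>\cp^\mu_s(U\cap[\sigma])$. Let $\mu'=\nu/|\nu|$. A reweighting of $\mu'$ carried by $U$ is a reweighting of $\mu$ carried by $U\cap[\sigma]$. So $\cp^{\mu'}_s(U)<|\nu|$, while $\|\mu'\|_s<1/|\nu|$.
\end{proof}

\begin{lem}\label{lem:limit}
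Let $(\mu,a,b,V)$ be a condition, let $c\in(\alpha,b)$ be rational, and let $C>0$. Let $N_0<N_1<\cdots$ be natural numbers with $C\,2^{-(c-a)N_0}\le1$. Suppose $\mu=\nu_0,\nu_1,\dots$ is a computable sequence of reweightings of $\mu$ such that, for all $k$,
\begin{itemize}
\item $\|\nu_k\|_c\le C$, and
\item $\nu_{k+1}$ agrees with $\nu_k$ up to length $N_k$.
\end{itemize}
Let $\mu'$ be the measure that agrees with each $\nu_k$ up to length $N_k$. Then $(\mu',a,c,V)$ is a condition extending $(\mu,a,b,V)$.
\end{lem}

\begin{proof}
We have $\mu'(\sigma)=\nu_{|\sigma|}(\sigma)$. Hence $\mu'$ is a $c$-source with $\|\mu'\|_c\le C$ and $\supp\mu'\subseteq\supp\mu$. By \eqref{eq:tail}, $\|\mu'\|_a\le\|\mu\|_a$. It remains to show that $\cp^{\mu'}_a(V)\le\cp^\mu_a(V)$.

Let $f\mu'$ be carried by $V$, with $\|f\mu'\|_a<1$. For large $k$, the function $f$ depends only on the first $N_k$ bits, so $f\nu_k$ agrees with $f\mu'$ up to length $N_k$. Since $\|f\nu_k\|_c\le C\max f$, inequality \eqref{eq:tail} gives $\|f\nu_k\|_a<1$ for large $k$. As $f\nu_k$ is a reweighting of $\mu$ carried by $V$, we get $|f\mu'|=|f\nu_k|\le\cp^\mu_a(V)$.
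\end{proof}

\subsection{Fixing the dimension}

In this subsection we force $\dim X\ge\alpha$ and $\dim X\le\alpha$.

\begin{lem}\label{lem:lower}
For every $s<\alpha$, each condition has an extension on whose class $\dim X\ge s$.
\end{lem}

\begin{proof}
Given $(\mu,a,b,V)$, we may increase $s$ so that it is a rational in $(a,\alpha)$. Then $V$ is not $s$-full. Otherwise Lemma~\ref{lem:push} with $N$ large, together with \eqref{eq:tail}, would give a reweighting $\nu'$ with $\nu'(V)=1$ and $\|\nu'\|_a\le\|\mu\|_a$. This contradicts Lemma~\ref{lem:cap}(1) and \eqref{eq:cond}.

By Lemma~\ref{lem:avoid} there is an extension $(\mu',s,b,V)$. Let
\[
G_N=[\{\sigma:|\sigma|\ge N,\ K(\sigma)<s|\sigma|\}].
\]
By Lemma~\ref{lem:cap}(2), $\cp^{\mu'}_s(G_N)\le\sum_{|\sigma|\ge N}2^{-K(\sigma)}$, which tends to $0$. So $(\mu',s,b,V\cup G_N)$ is a condition for large $N$, and it is as required.
\end{proof}

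\begin{lem}\label{lem:upper}
For every $k_0$, each condition has an extension in whose class every $X$ satisfies $K(X\uh n)\le\alpha n$ for some $n\ge k_0$.
\end{lem}

\begin{proof}
Fix $(\mu,a,b,V)$. The idea is to move all the mass onto a short list of strings that have room for it. Call $\tau$ \emph{roomy} if $\cp_a([\tau])>2^{-a|\tau|-1}$. This is a c.e.\ property. For each roomy $\tau$, choose a reweighting $\pi_\tau$ of mass $1$, carried by $[\tau]$, with $\|\pi_\tau\|_a<2^{a|\tau|+1}$.

We first show that for each $k$, $\mu$-almost every sequence has a roomy prefix of length at least $k$. Suppose $\tau$ is not roomy, and take reweightings of $a$-norm less than $1$ carried by $[\tau0]$ and $[\tau1]$. Each has mass at most $2^{-a|\tau|-1}$, so their sum has $a$-norm at most $1$. By Lemma~\ref{lem:cap}(1),
\[
\cp_a([\tau0])+\cp_a([\tau1])\le\cp_a([\tau]).
\]
For $l\ge k$, let $B_l$ be the set of strings of length $l$ with no roomy prefix of length at least $k$. By induction on $l$, we have $\sum_{\tau\in B_l}\cp_a([\tau])\le2^k$. For $|\tau|=l$, the restriction of $\mu$ to $[\tau]$ has $a$-norm at most $\|\mu\|_b2^{-(b-a)l}$. Another application of Lemma~\ref{lem:cap}(1) gives
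\[
\mu([B_l])\le2^k\|\mu\|_b2^{-(b-a)l}\longrightarrow0\qquad(l\to\infty).
\]
Hence from $k\ge1$ we can compute a finite antichain $A_k$ of roomy strings of length at least $k$ with $\mu([A_k])>1-1/k$.

Next we take a systematic sample of $A_k$. Fix a rational $s\in(a,\alpha)$ and let $h_n=2^{-\lceil sn\rceil}$. For each $n$ separately, list the strings $\tau\in A_k$ of length $n$ lexicographically, and assign to them consecutive intervals $(x,x+\mu(\tau)]$, starting at $x=0$. Let $m(\tau)$ be $h_n$ times the number of multiples of $h_n$ in the interval of $\tau$. Then
\begin{enumerate}
\item at most $1/h_n$ strings of length $n$ have $m(\tau)>0$, and
\item for every $\rho$, the sums of $m(\tau)$ and of $\mu(\tau)$ over the strings $\tau\in A_k$ of length $n$ extending $\rho$ differ by at most $h_n$.
\end{enumerate}
Property (2) holds because these strings are consecutive in the list.

Let $\nu_k=\sum_{\tau\in A_k}m(\tau)\pi_\tau$. By (2) with $\rho$ empty, $|\nu_k|\to1$ as $k\to\infty$. If $\rho$ extends some $\tau\in A_k$ of length $n$, then
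\[
2^{a|\rho|}\nu_k(\rho)\le(\mu(\tau)+h_n)2^{an+1}\le2\|\mu\|_b2^{-(b-a)k}+2\cdot2^{-(s-a)k}.
\]
For any other $\rho$, property (2) gives
\[
2^{a|\rho|}\nu_k(\rho)\le2^{a|\rho|}\Bigl(\mu(\rho)+\sum_{n\ge\max\{k,|\rho|\}}h_n\Bigr)\le\|\mu\|_a+\sum_{n\ge k}2^{-(s-a)n}.
\]
So $\limsup_k\|\nu_k\|_a\le\|\mu\|_a$. Put $\mu_k=\nu_k/|\nu_k|$ for large $k$. Reweightings of $\mu_k$ are reweightings of $\mu$, so $\cp^{\mu_k}_a(V)\le\cp^\mu_a(V)$. Since \eqref{eq:cond} is strict, $(\mu_k,a,b,V)$ is an extension of our condition for all large $k$.

Every member of its class extends some $\tau\in A_k$ with $m(\tau)>0$. This $\tau$ is determined by $k$, its length $n\ge k$, and its position among the strings counted in (1). Thus $K(\tau)\le sn+O(\log n)$, with a constant independent of $k$. For large $k$ we have $n\ge k_0$ and $K(\tau)\le\alpha n$.
\end{proof}

\subsection{Defeating a functional}

The next lemma is the only place where the complexity of $\alpha$ matters.

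\begin{lem}\label{lem:total}
Assume that $\{s\in\Q:s>\alpha\}$ is not $\Sigma^0_2$. For every Turing functional $\Phi$, each condition has an extension on whose class $\Phi$ is either everywhere total or nowhere total.
\end{lem}

\begin{proof}
Given $(\mu,a,b,V)$, let $U_k=V\cup\{X:|\Phi^X|\ge k\}$ and
\[
S=\{s\in\Q\cap(0,b):\text{every }U_k\text{ is $s$-full for }\mu\}.
\]
By Lemma~\ref{lem:cap}(3), $S$ is $\Pi^0_2$. Our assumption therefore implies that $S\ne\Q\cap(0,\alpha]$. It also implies that $\alpha$ is irrational. This leaves two cases.

\emph{Case 1: some rational $s\in(0,\alpha)$ is not in $S$.} Some $U_k$ is not $s$-full. Lemma~\ref{lem:avoid} gives an extension whose class misses $U_k$, and $\Phi$ is nowhere total on that class.

\emph{Case 2: some $c\in(\alpha,b)$ is in $S$.} Fix a rational $C>\|\mu\|_c$ and $N_0$ with $C\,2^{-(c-a)N_0}\le1$. Let $\nu_0=\mu$. Given $\nu_k$ and $N_k$, search for a reweighting $\nu_{k+1}=f_{k+1}\mu$ carried by $U_{k+1}$ which agrees with $\nu_k$ up to length $N_k$ and has $\|\nu_{k+1}\|_c<C$. These requirements are c.e., and the search ends by Lemma~\ref{lem:push}. Choose $N_{k+1}>N_k$ so that $f_{k+1}$ depends only on the first $N_{k+1}$ bits.

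Lemma~\ref{lem:limit} gives an extension $(\mu',a,c,V)$. Let $X$ be in its class and let $k\ge1$. Then $\nu_k(X\uh N_k)>0$, so $f_k(X)>0$ and $X\in U_k$. As $X\notin V$, the functional $\Phi$ is total at $X$.
\end{proof}

\begin{lem}\label{lem:thin}
If $\Phi$ is total on the class of a condition, then the class of some extension defeats $\Phi$.
\end{lem}

\begin{proof}
Let the condition be $(\mu,a,b,V)$. Its class is $\Pi^0_1$, so we may assume that $\Phi$ is total on all of $2^\N$, by having it print zeros once the oracle is seen to leave the class.

Choose a rational $c\in(\alpha,b)$ and a positive integer $r$ such that $\eps=1/r\le(b-c)/2$. Let $N$ be a positive multiple of $r$ with $\|\mu\|_b2^{-(c-a)N}\le1$, and let $n_j=2^jN$. Put $\nu_0=\mu$. Given a reweighting $\nu_j$, apply Lemma~\ref{lem:bet} with $n=n_j$ and $p=2^{-\eps n_j}$ to the functions
\[
v_\sigma(y)=\nu_j\{X\in[\sigma]:\Phi^X\uh n_{j+1}=y\},\qquad|\sigma|=n_j.
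\]
These are computable and rational-valued, since $\Phi^X\uh n_{j+1}$ depends on a computably bounded number of bits of $X$. Call the result $g_j$, and let $\nu_{j+1}$ have density $g_j(\Phi^X\uh n_{j+1})$ with respect to $\nu_j$. Then $\nu_{j+1}$ is a reweighting of $\mu$ which agrees with $\nu_j$ up to length $n_j$.

If $|\sigma|\le n_0$, then $\nu_k(\sigma)=\mu(\sigma)$ for all $k$. If $n_j<|\sigma|\le n_{j+1}$, then only $g_0,\dots,g_j$ can change the measure of $\sigma$, so for all $k$,
\[
\nu_k(\sigma)\le2^{\eps(n_0+\dots+n_j)}\mu(\sigma)\le2^{2\eps|\sigma|}\mu(\sigma).
\]
Hence $\|\nu_k\|_c\le\|\mu\|_b$. Lemma~\ref{lem:limit}, with $N_k=n_k$, gives an extension $(\mu',a,c,V)$.

Let $D_j=\{y:g_j(y)>0\}$, so that $\#D_j\le3\cdot2^{(2-\eps)n_j}$. The clopen set $\{X:\Phi^X\uh n_{j+1}\notin D_j\}$ is null for every $\nu_k$ with $k>j$. It is therefore $\mu'$-null and misses $\supp\mu'$. Now apply Lemma~\ref{lem:compress}.
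\end{proof}

\subsection{The characterization}\label{sub:char}

Recall that $X$ is \emph{computably dominated} if every $X$-computable function on $\N$ is bounded by a computable one.

\begin{thm}\label{thm:main}
For a real $\alpha\in(0,1]$, the following are equivalent:
\begin{enumerate}
\item The set $\{s\in\Q:s>\alpha\}$ is $\Sigma^0_2$.
\item $\alpha=\limsup_t r_t$ for some computable sequence of rationals $(r_t)$.
\item There is a Turing functional $\Phi$ such that, whenever $\dim X=\alpha$, the functional $\Phi$ is total at $X$ and $\Dim\Phi^X=1$.
\item Every $X$ with $\dim X=\alpha$ is condensable.
\end{enumerate}
If these fail, then for every $\beta>\alpha$ there is a computably dominated, incondensable $X$ with $\dim X=\alpha$ and $\Dim X<\beta$.
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2): This is a standard fact about the arithmetical hierarchy of reals (see \cite{ZW}), and we include the argument. List $\Q$ computably as $(q_i)$. By (1), there are uniformly c.e.\ sets $H_i$ such that $H_i$ is infinite exactly when $q_i\le\alpha$. Let $J$ be the c.e.\ set of pairs $(i,m)$ with $i\le m$ such that $\#H_l\ge m$ for all $l\le m$ with $q_l\le q_i$.

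If $q_i\le\alpha$, then $(i,m)\in J$ for all $m\ge i$. If $q_l>\alpha$, then only finitely many $(i,m)\in J$ have $q_i\ge q_l$. Enumerate $J$ without repetition, and let $r_t=q_i$ when the $t$th pair is $(i,m)$. Then $\limsup_tr_t=\alpha$.

(2) $\Rightarrow$ (3): As in \cite{Doty,BDS}, we search for compressed forms of prefixes of $X$, but we let the target rate vary. Let $y_0$ be empty. At stage $i\ge1$, search for $t\ge i$, a length $n_i\ge i(|y_{i-1}|+1)$, and a program $w$ for $X\uh n_i$ on the universal prefix-free machine such that
\[
|w|\le(r_t+1/i)\,n_i.
\]
Extend the output to $y_i=y_{i-1}w$.

Suppose $\dim X=\alpha$. Some $t\ge i$ has $r_t+1/i>\alpha$, so every search ends. Since the chosen $t$ is at least $i$, we have $|y_i|\le(\alpha+o(1))n_i$. On the other hand, $X\uh n_i$ can be recovered from $y_i$ and $|y_{i-1}|$, so
\[
K(y_i)\ge K(X\uh n_i)-O(\log n_i)\ge(\alpha-o(1))n_i.
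\]
As $\alpha>0$, the output is infinite and has effective packing dimension $1$.

(3) $\Rightarrow$ (4): This holds by definition.

(4) $\Rightarrow$ (1): Assume (1) fails, so that $\alpha<1$. We prove the last sentence of the theorem. Choose rationals $0<a<\alpha<b<\min\{\beta,1\}$. Let $\mu$ put independent fair bits in the positions $n$ with $\lfloor b(n+1)\rfloor>\lfloor bn\rfloor$, and zeros elsewhere. Then $\|\mu\|_b\le2$, so $(\mu,a,b,\varnothing)$ is a condition. Every $X$ in its class has $\Dim X\le b$.

Starting here, form a sequence of successive extensions. Apply Lemma~\ref{lem:lower} for every rational $s<\alpha$, Lemma~\ref{lem:upper} for every $k_0$, and Lemma~\ref{lem:total} for every Turing functional, followed in the total case by Lemma~\ref{lem:thin}. By compactness, some $X$ lies in all the classes. This $X$ is incondensable and $\dim X=\alpha$.

Finally, let $h\le_T X$ be a function. Consider the functional that computes the values of $h$ in order from its oracle and prints $1^{h(n)}0$ after obtaining $h(n)$. It is total at $X$, so it is total on one of our $\Pi^0_1$ classes. By effective compactness, we can compute from $n$ a bound on the $n$th value it obtains on that class. So $X$ is computably dominated.
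\end{proof}

\begin{rem}
Property (2) holds for every $\Delta^0_2$ real, and for only countably many reals in all. The proof of (2) $\Rightarrow$ (3) also condenses $X$ when the sequence $(r_t)$ is merely $X$-computable. Hence if $X$ is incondensable and $\dim X>0$, then the real number $\dim X$ is not computable from $X'$.
\end{rem}

Miller's sequence in \cite{Miller} is $\Delta^0_2$. Our constructions do not give this bound.

\begin{que}
Is there an incondensable $\Delta^0_2$ sequence of positive effective Hausdorff dimension?
\end{que}

\appendix

\section{Flows and covers on the binary tree}\label{appendix}

The following is the max-flow min-cut theorem for a tree, in the form that underlies Frostman's lemma. We prove the exact version used in Lemma~\ref{lem:div}.

\begin{lem}\label{lem:flow}
Let $U$ be a set of extensions of a string $\tau$, and let $v>0$. Let $c$ be a nonnegative function on the extensions of $\tau$ which is rational on prefixes of members of $U$. Then at least one of the following holds.
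\begin{enumerate}
\item Some finite antichain $A\subseteq U$ has positive rational weights $m(\rho)$, of total at least $v$, with $\sum_{\rho\in A,\,\rho\succeq\xi}m(\rho)\le c(\xi)$ for all $\xi\succeq\tau$.
\item Some set $V$ of extensions of $\tau$ contains a prefix of each member of $U$ and has $\sum_{\xi\in V}c(\xi)\le v$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F\subseteq U$ be finite, and let $A$ be its set of minimal elements. Put $w(\xi)=c(\xi)$ for $\xi\in A$, put $w(\xi)=0$ if $\xi$ has no extension in $A$, and otherwise let
\[
w(\xi)=\min\{c(\xi),\ w(\xi0)+w(\xi1)\}.
\]
By downward induction, the members of $A$ extending $\xi$ have nonnegative rational weights of total $w(\xi)$ which obey the bounds at all extensions of $\xi$. They also have a cover by extensions of $\xi$ of total cost $w(\xi)$. For the weights, combine those for $\xi0$ and $\xi1$ and scale down if necessary. For the cover, take the cheaper of $\{\xi\}$ and the union of the two covers.

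If $w(\tau)\ge v$ for some $F$, we obtain (1) by dropping zero weights. Otherwise, exhaust $U$ by an increasing sequence of finite sets, and choose for each a cover of cost less than $v$. Pass to a subsequence along which the covers converge pointwise to a set $V$. Its cost is at most $v$. A member of $U$ has only finitely many prefixes, so one of them belongs to $V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHLM}
K.~B. Athreya, J.~M. Hitchcock, J.~H. Lutz, and E.~Mayordomo.
Effective strong dimension in algorithmic information and computational complexity.
\emph{SIAM J. Comput.}, 37:671--705, 2007.

\bibitem{BF}
J.~Beck and T.~Fiala.
``Integer-making'' theorems.
\emph{Discrete Appl. Math.}, 3:1--8, 1981.

\bibitem{BDS}
L.~Bienvenu, D.~Doty, and F.~Stephan.
Constructive dimension and Turing degrees.
\emph{Theory Comput. Syst.}, 45:740--755, 2009. Corrected version: arXiv:cs/0701089.

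\bibitem{Coding}
\emph{Coding power of diagonally non computable functions}.
Preprint, arXiv:2612.10667, 2026.

\bibitem{Conidis}
C.~J. Conidis.
A real of strictly positive effective packing dimension that does not compute a real of effective packing dimension one.
\emph{J. Symbolic Logic}, 77:447--474, 2012.

\bibitem{Doty}
D.~Doty.
Dimension extractors and optimal decompression.
\emph{Theory Comput. Syst.}, 43:425--463, 2008.

\bibitem{DH}
R.~G. Downey and D.~R. Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}.
Springer, 2010.

\bibitem{DS}
R.~G. Downey and J.~Stephenson.
Avoiding effective packing dimension 1 below array noncomputable c.e.\ degrees.
\emph{J. Symbolic Logic}, 83:717--739, 2018.

\bibitem{FHPVW}
L.~Fortnow, J.~M. Hitchcock, A.~Pavan, N.~V. Vinodchandran, and F.~Wang.
Extracting Kolmogorov complexity with applications to dimension zero-one laws.
\emph{Inform. and Comput.}, 209:627--636, 2011.

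\bibitem{GM}
N.~Greenberg and J.~S. Miller.
Diagonally non-recursive functions and effective Hausdorff dimension.
\emph{Bull. Lond. Math. Soc.}, 43:636--654, 2011.

\bibitem{Lutz}
J.~H. Lutz.
The dimensions of individual strings and sequences.
\emph{Inform. and Comput.}, 187:49--79, 2003.

\bibitem{Mayordomo}
E.~Mayordomo.
A Kolmogorov complexity characterization of constructive Hausdorff dimension.
\emph{Inform. Process. Lett.}, 84:1--3, 2002.

\bibitem{Miller}
J.~S. Miller.
Extracting information is hard: a Turing degree of non-integral effective Hausdorff dimension.
\emph{Adv. Math.}, 226:373--384, 2011.

\bibitem{ZW}
X.~Zheng and K.~Weihrauch.
The arithmetical hierarchy of real numbers.
\emph{Math. Log. Q.}, 47:51--65, 2001.

\bibitem{Zimand}
M.~Zimand.
Two sources are better than one for increasing the Kolmogorov complexity of infinite sequences.
\emph{Theory Comput. Syst.}, 46:707--722, 2010.

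\end{thebibliography}

\end{document}
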